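\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fix}{fix}

\title[Entropy contraction on the symmetric group]
{Sharp entropy contraction for conjugation-invariant walks on the symmetric group}
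\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine to leading order the modified logarithmic Sobolev constant
and the one-step entropy contraction constant of every
conjugation-invariant random walk on $S_n$. For the walk generated by a
conjugacy class with $n-\ell$ cycles, both constants are
$(1+o(1))\ell/n$, uniformly in the class. For random transpositions this
closes the factor $4$ left by the work of Gao--Quastel, Goel and
Bobkov--Tetali: the constant is asymptotically half the spectral gap.
Ewens densities give the upper bound. The lower bound is obtained by
revealing the step along its cycles, and then removing a defect by
truncation and smoothing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

Random walks on the symmetric group with a conjugation-invariant step
have been central examples in the theory of Markov chains since Diaconis
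and Shahshahani \cite{DS1981} analyzed random transpositions. Let
$n\geq5$, and let $S_n$ and $A_n$ be the symmetric and alternating groups
on $[n]=\{1,\dots,n\}$. Permutations are composed from right to left.
The length of $\sigma\in S_n$ is
$$
 |\sigma|=n-\cyc(\sigma),
$$
where $\cyc(\sigma)$ counts the cycles of $\sigma$, including fixed
points. It is the least number of transpositions whose product is
$\sigma$. Let $\nu$ be a conjugation-invariant probability measure on
$S_n$ that is not concentrated at the identity, and set
\begin{equation}\label{eq-parameters}
 \ell(\nu)=\sum_{g\in S_n}\nu(g)|g|,\qquad p(\nu)=\nu(S_n\setminus A_n).
\end{equation}
A step of the walk replaces $\sigma$ by $\sigma g$, where $g$ has law
$\nu$. The transition operator is
\begin{equation}\label{eq-operator}
 P_\nu f(\sigma)=\sum_{g\in S_n}\nu(g)f(\sigma g).
\end{equation}
The support of $\nu$ generates $G=A_n$ if $p(\nu)=0$, and $G=S_n$
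otherwise. Let $\pi$ be the uniform probability measure on $G$. Every
permutation is conjugate to its inverse, so $P_\nu$ is self-adjoint on
$L^2(\pi)$. We run the continuous-time walk at total rate one. Its
Dirichlet form is
$$
 \cE_\nu(f,h)=\langle(I-P_\nu)f,h\rangle_\pi .
$$

Three constants measure the speed of relaxation. The spectral gap
$\lambda(\nu)$ is the infimum of $\cE_\nu(f,f)/\Var_\pi(f)$ over
nonconstant $f$. The modified logarithmic Sobolev constant is
\begin{equation}\label{eq-mlsi}
 \rho(\nu)=\inf\left\{\frac{\cE_\nu(F,\log F)}{\Ent(F)}:
 F>0,\ \pi(F)=1,\ F\not\equiv1\right\},
 \qquad \Ent(F)=\pi(F\log F).
\end{equation}
It is the best rate in the estimate
$\Ent(e^{t(P_\nu-I)}F)\leq e^{-\rho(\nu)t}\Ent(F)$, and linearization
gives $\rho(\nu)\leq2\lambda(\nu)$; see \cite{BT2006}.

The third constant concerns a single step. In discrete time the walk may
be periodic, so we measure entropy conditionally on the sign. For a random
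permutation $X$, let
\begin{equation}\label{eq-deficit}
 D(X)=\log(n!/2)-H(X\mid\sgn X),
\end{equation}
where $H$ is Shannon entropy. If $X$ takes values in one coset of $A_n$,
this is its relative entropy with respect to the uniform measure on that
coset. With $g$ of law $\nu$ and independent of $X$, define
\begin{equation}\label{eq-contraction}
 \delta(\nu)=\inf\left\{\frac{D(X)-D(Xg)}{D(X)}:\ D(X)>0\right\}.
\end{equation}
When $p(\nu)=0$, the number $1-\delta(\nu)$ is the usual strong data
processing constant of the walk on $A_n$.

Total variation mixing for these walks is well understood; see
\cite{DS1981,BSZ2011,Hough2016,BS2019} and the recent paper
\cite{Teyssier2026}. The entropy constants are known less precisely.
Let $\nu_2$ be the uniform measure on transpositions, for which
$\lambda(\nu_2)=2/(n-1)$. Lee and Yau \cite{LY1998} proved that its
classical logarithmic Sobolev constant has order $1/(n\log n)$.
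The work of Gao and Quastel \cite{GQ2003}, Goel \cite{Goel2004}, and
Bobkov and Tetali \cite{BT2006} gives, in the present normalization,
\begin{equation}\label{eq-known}
 \frac1{n-1}\leq\rho(\nu_2)\leq\frac4{n-1}.
\end{equation}
Goel also obtained the order $1/n$ for $3$-cycles. Bristiel and Caputo
\cite{BC2024} computed the exact entropy factorization constants for
mean-field block shuffles, and observed that the same martingale method
determines $\rho(\nu_2)$ only up to a constant factor. For transpositions
their constant has order $1/(n\log n)$, and so does the entropic Ricci
curvature \cite{Ricci2026}. Caputo, M\"unch and Salez \cite{CMS2024}
used the coarse curvature estimates of Berestycki and \c{S}eng\"ul
\cite{BS2019} to obtain entropy contraction after order $n$
transpositions. Such estimates identify the time scale of the decay, but
not the constant. For general chains, Caputo, Chen, Gu and Polyanskiy
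\cite{CCGP2024} showed that one-step contraction can be arbitrarily
weaker than continuous-time decay. To our knowledge, the leading term of
$\rho$ or $\delta$ has not been found even for transpositions.

We find both leading terms for every conjugation-invariant walk. Apart
from the relaxation of the sign, they depend only on the mean length of a
step. Put
$$
 \eps_n=\frac{\log\log n}{\log n}.
$$

\begin{theorem}\label{thm-main}
As $n\to\infty$, uniformly over all conjugation-invariant $\nu$,
$$
 \delta(\nu)=\bigl(1+O(\eps_n)\bigr)\frac{\ell(\nu)}n
$$
and
$$
 \rho(\nu)=\bigl(1+O(\eps_n)\bigr)\times
 \begin{cases}
  \ell(\nu)/n,&p(\nu)=0,\\
  \min\{\ell(\nu)/n,\ 4p(\nu)\},&p(\nu)>0.
 \end{cases}
$$
In particular, if $\nu$ is uniform on a conjugacy class of length
$\ell\geq1$, then both constants are $(1+O(\eps_n))\ell/n$.
\end{theorem}

\begin{remark}
For transpositions, the theorem shows that the lower bound in
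\eqref{eq-known} is asymptotically sharp, and that the same rate holds in
discrete time. For $k$-cycles, both constants are asymptotic to $(k-1)/n$
in the whole range $2\leq k\leq n$. For involutions without fixed points,
both tend to $1/2$. We do not determine the constants at fixed $n$, and
we do not claim that the error $\eps_n$ is optimal.
\end{remark}

The theorem has two consequences. The first says that the Poincar\'e and
modified logarithmic Sobolev inequalities are equivalent for these walks.
The second gives the worst-case loss of entropy after a linear number of
random transpositions.

\begin{corollary}\label{cor-gap}
Uniformly over all conjugation-invariant $\nu$,
$$
 \bigl(\tfrac12-O(\eps_n)\bigr)\lambda(\nu)\leq\rho(\nu)\leq2\lambda(\nu).
$$
The constant $1/2$ cannot be increased.
\end{corollary}

\begin{corollary}\label{cor-profile}
Fix $\beta>0$, and let $\nu_{n,\beta}$ be the law of a product of
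$\lfloor\beta n/2\rfloor$ independent uniform transpositions. Then
\begin{equation}\label{eq-profile}
 \lim_{n\to\infty}\delta(\nu_{n,\beta})=\psi(\beta)
 :=1-\frac1\beta\sum_{k=1}^\infty\frac{k^{k-2}}{k!}(\beta e^{-\beta})^k .
\end{equation}
\end{corollary}

The function $\psi$ is the limiting distance profile found by Berestycki
and Durrett \cite{BD2006}. It equals $\beta/2$ for $\beta\leq1$ and is
smaller than $\beta/2$ for $\beta>1$. Thus the entropy contraction has a
phase transition after $n/2$ transpositions.

Theorem~\ref{thm-main} rests on three propositions. The upper bounds use
one density for all walks on $G$, namely the Ewens density
\begin{equation}\label{eq-ewens}
 F_\theta(\sigma)=\frac{|G|}{Z_\theta}\,\theta^{-|\sigma|},\qquad
 Z_\theta=\sum_{\sigma\in G}\theta^{-|\sigma|},\qquad\theta=n\log n.
\end{equation}

\begin{proposition}\label{prop-ewens}
If $X$ has density $F_\theta$ with respect to $\pi$, then
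$$
 H(X)\leq4n,\qquad
 \cE_\nu(F_\theta,\log F_\theta)\leq\ell(\nu)\log\theta .
$$
\end{proposition}

For the lower bounds, let $X$ take values in $A_n$. For $3\leq m\leq n$,
choose a uniform set $B\subseteq[n]$ of size $m$ and then a uniform point
$J\in B$, independently of $X$. Write $X_{B^c}$ for the restriction of
$X$ to $[n]\setminus B$, and define
\begin{equation}\label{eq-eta}
 \eta_m(X)=1-\frac{H\bigl(X(J)\mid B,J,X_{B^c}\bigr)}{\log m}\in[0,1].
\end{equation}
This number measures how predictable a card is when $m$ cards remain
hidden. In the next two propositions, $g$ is uniform on a conjugacy class
of length $\ell$ and is independent of the other random permutations.

\begin{proposition}\label{prop-reveal}
For every $n\geq5$ and every random element $X$ of $A_n$,
\begin{equation}\label{eq-reveal}
 D(X)=\sum_{m=3}^n\eta_m(X)\log m,\qquad
 D(X)-D(Xg)\geq\frac\ell n\sum_{m=3}^n\eta_m(X)\log(m-2).
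\end{equation}
\end{proposition}

\begin{proposition}\label{prop-smoothing}
Let $n$ be sufficiently large and $\ell\geq n/(\log n)^2$. For every
random element $X$ of $A_n$ there is a random element $X'$ of $A_n$ such
that $D(X')\leq D(X)$ and
\begin{equation}\label{eq-smoothing}
 \eta_3(X')\leq O\Bigl(\frac1{\log n}\Bigr)D(X),\qquad
 D(Xg)\leq D(X'g)+O(n^{-1/32})D(X).
\end{equation}
\end{proposition}

\begin{remark}\label{rem-ideas}
The two sums in \eqref{eq-reveal} differ by at most $\log\binom n2$.
Proposition~\ref{prop-reveal} therefore gives the correct rate when
$D(X)$ is much larger than $\log n$. For smaller entropies, the defect
comes from the last few cards and is controlled by $\eta_3$. For short
steps it can be absorbed into $D(X)-D(Xg)$. For long steps it is made
small by Proposition~\ref{prop-smoothing}.

Revealing cards one at a time is the basis of the martingale method of
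\cite{LY1998,GQ2003,Goel2004,BC2024} and of Morris's entropy technique
\cite{Morris2009}. Here the order of revelation follows the cycles of the
step, and each stage is estimated by the one-particle inequality of
Bristiel and Caputo. The upper bound uses a density that decays just fast
enough to concentrate, which keeps the logarithmic cost of a jump as
small as possible. Gao, Wang and Xia \cite{GWX2026} used this device,
with inverse powers, for the entropy production of Kac's walk.
\end{remark}

Section~\ref{sec-ewens} proves Proposition~\ref{prop-ewens} and the upper
bounds. Section~\ref{sec-reveal} proves Proposition~\ref{prop-reveal} and
the lower bound for short steps. Section~\ref{sec-smoothing} proves
Proposition~\ref{prop-smoothing}, completes the proof of
Theorem~\ref{thm-main}, and derives the corollaries.

Logarithms are natural and $0\log0=0$. All constants in $O(\cdot)$ are
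absolute, and estimates containing this symbol are asserted for large
$n$. We write $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual
information. Densities, means, variances and $L^2$ norms on a group or a
coset refer to its uniform probability measure, always denoted by $\pi$.

\section{Sharpness by Ewens densities}\label{sec-ewens}

We estimate the entropy and the entropy production of $F_\theta$, and
then deduce the upper bounds in Theorem~\ref{thm-main}.

If $X$ has a positive density $F$ on $G$, then $Xg$ has density $P_\nu F$.
Since $\Ent(F)=\log|G|-H(X)$, adding and subtracting $\Ent(P_\nu F)$ gives
\begin{equation}\label{eq-production}
 \cE_\nu(F,\log F)=H(Xg)-H(X)
   +\pi\Bigl(P_\nu F\,\log\frac{P_\nu F}{F}\Bigr).
\end{equation}
The last term is a relative entropy, so it is nonnegative.

\begin{proof}[Proof of Proposition~\ref{prop-ewens}]
The generating function of the Stirling numbers of the first kind gives,
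for $z\geq0$,
$$
 \sum_{\sigma\in S_n}z^{|\sigma|}=\prod_{i=1}^{n-1}(1+iz)\leq e^{zn^2/2}.
$$
Hence $1\leq Z_\theta\leq e^{n^2/(2\theta)}$. By Jensen's inequality,
$$
 2^{\E|X|}\leq\E\,2^{|X|}
 \leq\sum_{\sigma\in S_n}(2/\theta)^{|\sigma|}\leq e^{n^2/\theta}.
$$
As $n^2/\theta=n/\log n$ and $\log\theta\leq2\log n$, we obtain
$$
 H(X)=\log Z_\theta+\E|X|\,\log\theta
 \leq\frac n{2\log n}+\frac{2n}{\log2}\leq4n.
$$
Self-adjointness and the inequality $|\sigma g|\leq|\sigma|+|g|$ give
$$
 \cE_\nu(F_\theta,\log F_\theta)
 =\E\bigl[\log F_\theta(X)-\log F_\theta(Xg)\bigr]
 =\E\bigl[|Xg|-|X|\bigr]\log\theta\leq\ell(\nu)\log\theta. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm-main}]
Let $X$ have density $F_\theta$. Both $\Ent(F_\theta)$ and $D(X)$ are at
least
$$
 \log(n!/2)-H(X)\geq n\log n-6n.
$$
The signs of $X$ and $g$ are independent, so $H(\sgn(Xg))\geq H(\sgn X)$.
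Together with \eqref{eq-deficit} and \eqref{eq-production}, this implies
$$
 D(X)-D(Xg)\leq H(Xg)-H(X)\leq\cE_\nu(F_\theta,\log F_\theta).
$$
For $\log n>6$, Proposition~\ref{prop-ewens} now yields
$$
 \max\{\delta(\nu),\rho(\nu)\}
 \leq\frac{\ell(\nu)}n\cdot\frac{\log n+\log\log n}{\log n-6}.
$$
If $p(\nu)>0$, the sign is a nonconstant eigenfunction of $I-P_\nu$ on
$G=S_n$, with eigenvalue $2p(\nu)$. Thus
$\rho(\nu)\leq2\lambda(\nu)\leq4p(\nu)$.
\end{proof}

\section{Contraction by revealing cycles}\label{sec-reveal}

We first study the numbers $\eta_m$ and prove
Proposition~\ref{prop-reveal}. We then obtain the sharp lower bound for
classes of length $o(n/\log n)$.

Throughout this section and the next, until the final proofs, $X$ takes
values in $A_n$ and has density $F$. The step $g$ is uniform on a
conjugacy class $\cC$ of length $\ell$, and $P$ is the corresponding
operator \eqref{eq-operator}. The permutation $Xg$ takes values in the
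coset $A_n\cC$, where it has density $PF$. We write
$\eta_m=\eta_m(X)$ and
$$
 \Delta=D(X)-D(Xg)=H(Xg)-H(X).
$$

For a probability vector $q$ on a finite set and a nonempty subset $W$,
put
$$
 \Lambda_W(q)=\sum_{x\in W}q_x\log\frac{|W|\,q_x}{q(W)},
 \qquad q(W)=\sum_{x\in W}q_x,
$$
where terms with $q_x=0$ vanish. The following lemma is the one-particle
theorem of Bristiel and Caputo \cite[Theorem~1.1]{BC2024}, applied to the
function $mq$ and to blocks of size $k$.

\begin{lemma}[Bristiel--Caputo]\label{lem-BC}
Let $q$ be a probability vector on a set $B$ of size $m$, and let
$2\leq k\leq m$. If $W$ is a uniform subset of $B$ of size $k$, then
$$
 \E\,\Lambda_W(q)\geq\frac km\cdot\frac{\log k}{\log m}\,\Lambda_B(q).
$$
\end{lemma}

We apply it once to the rows and once to the columns of a doubly
stochastic matrix.

\begin{lemma}\label{lem-profile}
We have $\eta_3\geq\eta_4\geq\dots\geq\eta_n$. Moreover, let
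$3\leq m\leq n$ and $2\leq k\leq m$. Independently of $X$, choose
successively and uniformly a set $B\subseteq[n]$ of size $m$, a set
$W\subseteq B$ of size $k$, and a point $J\in W$. Then
\begin{equation}\label{eq-one-card}
 I\bigl(J;X(J)\mid B,W,X_{B^c}\bigr)\geq\eta_m\log k .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $B$ and $X_{B^c}$. The set $V=X(B)$ is then known, and
$$
 q_{jv}=\mathbb P\bigl(X(j)=v\mid B,X_{B^c}\bigr),\qquad j\in B,\ v\in V,
$$
is a doubly stochastic matrix. By \eqref{eq-eta},
\begin{equation}\label{eq-rows-columns}
 \eta_m\log m=\E\,\frac1m\sum_{j\in B}\Lambda_V(q_{j\cdot})
 =\E\,\frac1m\sum_{v\in V}\Lambda_B(q_{\cdot v}).
\end{equation}
Given also $W$, the pair $(J,X(J))$ equals $(j,v)\in W\times V$ with
probability $q_{jv}/k$. The mutual information between its coordinates is
$k^{-1}\sum_v\Lambda_W(q_{\cdot v})$. Averaging over $W$ by
Lemma~\ref{lem-BC}, and then using \eqref{eq-rows-columns}, proves
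\eqref{eq-one-card}.

For the monotonicity, let $m\geq4$. Choose a uniform ordered pair $(i,j)$
of distinct points of $B$, and put $Z=X(i)$. The set $B\setminus\{i\}$ is
uniform of size $m-1$, and $j$ is uniform in it. Therefore
\begin{align*}
 \eta_{m-1}\log(m-1)
 &=\log(m-1)-H\bigl(X(j)\mid B,i,j,X_{B^c},Z\bigr)\\
 &\geq\log(m-1)-H\bigl(X(j)\mid B,j,X_{B^c},Z\bigr).
\end{align*}
Given $B$, $j$ and $X$, the value $Z$ is uniform on $V\setminus\{X(j)\}$.
Hence, given $B$, $j$ and $X_{B^c}$, the pair $(X(j),Z)$ equals $(v,z)$
with probability $q_{jv}/(m-1)$ for all distinct $v,z\in V$. The last
line is thus equal to
$$
 \E\,\frac1{m-1}\sum_{z\in V}\Lambda_{V\setminus\{z\}}(q_{j\cdot}).
$$
By Lemma~\ref{lem-BC} with $k=m-1$, this is at least
$$
 \frac{\log(m-1)}{\log m}\,\E\,\Lambda_V(q_{j\cdot})=\eta_m\log(m-1).
 \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reveal}]
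Reveal the values of $X$ in a uniformly random order. Since $X$ is even,
its last two values are determined by the others. The chain rule gives
$H(X)=\sum_{m=3}^n(1-\eta_m)\log m$. As
$\log(n!/2)=\sum_{m=3}^n\log m$, the identity in \eqref{eq-reveal}
follows.

For the inequality, choose $c\in\cC$ whose cycles are intervals of $[n]$,
with $c(x)=x+1$ unless $x$ is the right endpoint of its interval. Let $L$
be the set of points that are not left endpoints. Then $|L|=\ell$ and
$1\notin L$. Let $\xi$ be uniform on $S_n$ and independent of $X$, and set
$$
 g=\xi c\xi^{-1},\qquad Y=Xg.
$$
We have $H(Y\mid\xi)=H(X)$, and therefore $\Delta=I(\xi;Y)$.

Fix $r\in\{0,\dots,n-1\}$. For $1\leq t\leq n$, let $x_t\in[n]$ be
congruent to $r+t$ modulo $n$, and let $T_t=\{x_1,\dots,x_{t-1}\}$. By the
chain rule,
\begin{equation}\label{eq-chain}
 \Delta=\sum_{t=1}^nI\bigl(\xi(x_t);Y\mid\xi_{T_t}\bigr).
\end{equation}
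All the terms are nonnegative. We estimate those for which
$2\leq t\leq n-1$ and $x_t\in L$. For such $t$ we have $x_t=c(x_{t-1})$.
Write $T=T_t$ and $U=T\setminus c(T)$. We claim that
\begin{equation}\label{eq-two-points}
 1\leq|U|\leq2.
\end{equation}
The lower bound holds because $|U|=|c(T)\setminus T|$ and
$x_t\in c(T)\setminus T$. For the upper bound, let $x\in U$. If $x\in L$,
then $x-1=c^{-1}(x)\notin T$, which forces $x=x_1$. If $x\notin L$, then
$x$ is the left endpoint of an interval whose right endpoint $c^{-1}(x)$
lies outside $T$. This interval contains consecutive points $y\in T$ and
$y+1\notin T$, and necessarily $y=x_{t-1}$. So $x$ is the left endpoint
of the interval containing $x_{t-1}$. This proves \eqref{eq-two-points}.

Now set
$$
 B=[n]\setminus\xi(T\setminus U),\qquad W=[n]\setminus\xi(T),
 \qquad J=\xi(x_t).
$$
The triple $(B,W,J)$ has the law described in Lemma~\ref{lem-profile},
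with $k=n-t+1\geq2$ and $m=k+|U|$. In particular,
$3\leq m\leq\min\{k+2,n\}$. Since $Y\xi=X\xi c$, we have
$$
 X(\xi(x))=Y\bigl(\xi(c^{-1}(x))\bigr)\qquad\text{for every }x.
$$
For $x\in c(T)$, the right side is determined by $Y$ and $\xi_T$. The set
$c(T)$ contains $T\setminus U$ and $x_t$. Hence $Y$ and $\xi_T$ determine
both $X_{B^c}$ and the value $X(J)$. Data processing and the chain rule
give
\begin{align*}
 I(J;Y\mid\xi_T)
 &\geq I\bigl(J;X_{B^c},X(J)\mid\xi_T\bigr)\\
 &\geq I\bigl(J;X(J)\mid\xi_T,X_{B^c}\bigr)
 =I\bigl(J;X(J)\mid B,W,X_{B^c}\bigr).
\end{align*}
The equality holds because $\xi_T$ determines $B$ and $W$, and, given
$\xi_T$, the point $J$ is uniform on $W$ and independent of $X$. By
Lemma~\ref{lem-profile}, the term with index $t$ in \eqref{eq-chain} is
therefore at least $\eta_{\min\{k+2,n\}}\log k$.

For each $t$, exactly $\ell$ of the $n$ shifts $r$ satisfy $x_t\in L$.
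Averaging \eqref{eq-chain} over $r$ gives
$$
 \Delta\geq\frac\ell n\sum_{k=2}^{n-1}\eta_{\min\{k+2,n\}}\log k
 \geq\frac\ell n\sum_{m=4}^n\eta_m\log(m-2).
$$
The term with $m=3$ in \eqref{eq-reveal} is zero, so the proof is
complete.
\end{proof}

We record two forms of this estimate. For $3\leq M\leq n$,
$$
 \sum_{m=3}^M\log\frac m{m-2}=\log\binom M2\leq2\log M,
$$
whereas $\log\frac m{m-2}\leq\frac2{M-1}\log m$ for $m>M$. Using
$\eta_m\leq\eta_3$ for $m\leq M$, we deduce from \eqref{eq-reveal} that
\begin{equation}\label{eq-defect-M}
 \Delta\geq\frac\ell n\Bigl(D(X)-2\eta_3\log M-\frac{2}{M-1}D(X)\Bigr).
\end{equation}
When $M=n$ there are no terms with $m>M$, and so
\begin{equation}\label{eq-defect-n}
 \Delta\geq\frac\ell n\bigl(D(X)-2\eta_3\log n\bigr).
\end{equation}

It remains to control $\eta_3$. For $f:A_n\to\mathbb R$, let
$$
 \cE_3(f)=\tfrac12\,\E\bigl(f(\sigma u)-f(\sigma)\bigr)^2,
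$$
where $\sigma$ is uniform on $A_n$ and $u$ is an independent uniform
$3$-cycle. For a nonnegative random variable $h$, we write
$\Ent(h)=\E[h\log(h/\E h)]$.

\begin{lemma}\label{lem-three}
We have $\eta_3\leq4\cE_3(\sqrt F)$.
\end{lemma}

\begin{proof}
Let $|B|=3$, and let $u$ be a $3$-cycle on $B$. Given $X_{B^c}$, the
permutation $X$ ranges over a coset $\{\sigma,\sigma u,\sigma u^2\}$, and
any one value $X(j)$ with $j\in B$ identifies it. Thus $\eta_3\log3$ is
the mean, over $\sigma$ and $u$, of the entropy of $F$ under the uniform
measure on this coset. Let $a_1,a_2,a_3$ be the values of $F$ there, and
suppose that their mean $\bar a$ is positive. Since $\log x\leq x-1$,
the entropy is at most
$$
 \frac1{9\bar a}\sum_{i<j}(a_i-a_j)^2
 \leq\frac23\sum_{i<j}\bigl(\sqrt{a_i}-\sqrt{a_j}\bigr)^2,
$$
where we used $(\sqrt{a_i}+\sqrt{a_j})^2\leq6\bar a$. The bound by the
right side is trivial when $\bar a=0$. Each of the three squares on the
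right has mean $2\cE_3(\sqrt F)$, and $\log3>1$.
\end{proof}

\begin{lemma}\label{lem-short}
If the elements of $\cC$ have a fixed point and $\ell\geq1$, then
\begin{equation}\label{eq-short}
 D(X)-D(Xg)\geq\frac{\ell}{n+16\ell\log n}\,D(X).
\end{equation}
\end{lemma}

\begin{proof}
For a nonnegative random variable $h$, the inequality $\log x\geq1-1/x$
gives the standard bound
$$
 \Ent(h^2)\geq2\|h\|_2\bigl(\|h\|_2-\E h\bigr)\geq\Var(h).
$$
Let $f=\sqrt F$, and let $\sigma$ be uniform on $A_n\cC$ and independent
of $g$. With subscripts indicating the variable that is averaged,
\begin{equation}\label{eq-variance}
 \Delta=\E_\sigma\Ent_g\bigl(F(\sigma g)\bigr)
 \geq\E_\sigma\Var_g\bigl(f(\sigma g)\bigr).
\end{equation}
Take $c\in\cC$ and points $x,y$ with $c(x)\neq x$ and $c(y)=y$. Put
$c'=(x\ y)\,c\,(x\ y)$. Then
$$
 c^{-1}c'=(c^{-1}(x)\ \ y)(x\ y)
$$
is a $3$-cycle. Conjugating $c$ and $c'$ by the same uniform permutation,
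independent of $\sigma$, gives two uniform elements $g$ and $g'=gu$ of
$\cC$, where $u$ is a uniform $3$-cycle. The permutation $\sigma g$ is
uniform on $A_n$ and independent of $u$. Hence
$$
 2\cE_3(f)=\E\bigl(f(\sigma g')-f(\sigma g)\bigr)^2
 \leq4\,\E_\sigma\Var_g\bigl(f(\sigma g)\bigr)\leq4\Delta,
$$
by \eqref{eq-variance}. Lemma~\ref{lem-three} gives $\eta_3\leq8\Delta$.
Substituting this into \eqref{eq-defect-n} and rearranging proves
\eqref{eq-short}.
\end{proof}

\section{Removal of the defect by smoothing}\label{sec-smoothing}

We show that a long step almost annihilates functions that oscillate
under small permutations. This allows us to smooth the bounded part of a
density before the step, which proves Proposition~\ref{prop-smoothing}.
We then finish the proof of Theorem~\ref{thm-main}.

A double transposition is a product of two disjoint transpositions. Let
$R$ be the operator \eqref{eq-operator} for the uniform measure on double
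transpositions. It acts on $L^2(A_n)$, while $P$ maps $L^2(A_n)$ to
$L^2(A_n\cC)$.

\begin{lemma}\label{lem-operator}
If $\ell\geq4\lceil\sqrt n\,\rceil$, then for every $f:A_n\to\mathbb R$,
$$
 \|P(I-R)f\|_2\leq O(n^{-1/2})\|f\|_2 .
$$
\end{lemma}

\begin{proof}
Extend $f$ by zero to $S_n$, and decompose the right regular
representation into irreducible unitary representations. In each of them,
$P$ and $R$ act as scalars $a,b\in[-1,1]$, by Schur's lemma. It suffices
to show that $|a|(1-b)=O(n^{-1/2})$. Fix such a representation, identify
permutations with their images, and let $\tr$ be the trace divided by the
dimension. Every element of $\cC$ has normalized trace $a$.

Let $k=\lceil\sqrt n\,\rceil$ and $c\in\cC$. A cycle on $d$ points
contains at least $(d-1)/2$ disjoint two-point sets $\{x,c(x)\}$. In total
there are at least $\ell/2\geq2k$ such sets. We can therefore choose
$x_j,y_j$, for $1\leq j\leq k$, such that the $4k$ points
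$x_j,y_j,c(x_j),c(y_j)$ are distinct. Put
$$
 \tau_j=(c(x_j)\ \ c(y_j)),\qquad v_j=(x_j\ y_j)\,\tau_j .
$$
The $v_j$ are double transpositions with disjoint supports. For
$S\subseteq\{1,\dots,k\}$ and $\tau_S=\prod_{j\in S}\tau_j$, we have
$$
 c\prod_{j\in S}v_j=\tau_S\,c\,\tau_S\in\cC.
$$
Define the orthogonal projections
$$
 \Pi=\prod_{i=1}^k\frac{I+v_i}2,\qquad
 \Pi_j=\prod_{i\neq j}\frac{I+v_i}2 .
$$
Averaging the normalized trace over $S$ gives $a=\tr(c\,\Pi)$. Since $c$
is unitary,
\begin{equation}\label{eq-trace}
 |a|\leq\tr\Pi\leq\tr\Pi_k .
\end{equation}

The $k$ projections $\Pi_j(I-v_j)/2$ are mutually orthogonal and are
conjugate under $S_n$. Each therefore has normalized trace at most $1/k$.
If $v$ is any double transposition disjoint from $v_1,\dots,v_{k-1}$, then
$\Pi_k(I-v)/2$ is conjugate to these projections, and the same bound
holds. For every other double transposition $v$, the normalized trace of
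$\Pi_k(I-v)/2$ is at most one. A uniform $v$ meets the supports of
$v_1,\dots,v_{k-1}$ with probability at most $16k/n$, and its mean is
$bI$. Averaging over $v$ gives
$$
 \frac{1-b}2\,\tr\Pi_k\leq\frac1k+\frac{16k}n .
$$
Together with \eqref{eq-trace}, this proves the lemma.
\end{proof}

Set $s=n^{1/4}$ and $\gamma=n^{-1/8}$. On functions on $A_n$, define
\begin{equation}\label{eq-Q}
 Q_0=\bigl(I+s(I-R)\bigr)^{-1}
 =\frac1{1+s}\sum_{j=0}^\infty\Bigl(\frac s{1+s}\Bigr)^jR^j,
 \qquad
 Qf=(1-\gamma)Q_0f+\gamma\,\pi(f).
\end{equation}
Both are self-adjoint Markov operators.

\begin{lemma}\label{lem-Q}
If $\ell\geq4\lceil\sqrt n\,\rceil$, then for every $f:A_n\to\mathbb R$,
$$
 \|P(f-Qf)\|_2^2\leq O(n^{-1/4})\Var(f),\qquad
 \cE_3(Qf)\leq n^{-1/4}\Var(f).
$$
\end{lemma}

\begin{proof}
We may assume that $\pi(f)=0$. Since $I-Q_0=s(I-R)Q_0$,
$$
 f-Qf=(1-\gamma)s(I-R)Q_0f+\gamma f.
$$
Both $P$ and $Q_0$ are contractions in $L^2$. Lemma~\ref{lem-operator}
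therefore gives
$$
 \|P(f-Qf)\|_2\leq\bigl(O(sn^{-1/2})+\gamma\bigr)\|f\|_2,
$$
which is the first assertion.

We have $(1\ 2\ 3)=[(1\ 2)(4\ 5)]\,[(2\ 3)(4\ 5)]$. Conjugating by a
uniform permutation expresses a uniform $3$-cycle as a product of two
double transpositions, each of them uniform. The inequality
$(x+y)^2\leq2x^2+2y^2$ then gives
$\cE_3(h)\leq4\langle h,(I-R)h\rangle_\pi$ for every $h$. Since
$x/(1+sx)^2\leq1/(4s)$ for $x\geq0$, the spectral theorem yields
$$
 \cE_3(Qf)\leq4\langle Q_0f,(I-R)Q_0f\rangle_\pi\leq s^{-1}\|f\|_2^2 .
 \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-smoothing}]
For large $n$, the hypothesis implies $\ell\geq4\lceil\sqrt n\,\rceil$.
Put
$$
 K=n^{1/16},\qquad \Phi(x)=x\log x-x+1,\qquad D=D(X)=\pi(\Phi(F)).
$$
If $D\geq\frac12\log K$, we take $X'=X$, since then
$\eta_3(X)\leq1\leq32D/\log n$. Assume that $D<\frac12\log K$, and define
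$$
 F_1=\min\{F,K\},\qquad F_2=F-F_1,\qquad F'=QF_1+F_2.
$$
The function $F'$ is a probability density on $A_n$. Let $X'$ have this
density.

We start with the pointwise identity
\begin{equation}\label{eq-split}
 \Phi(F)=\Phi(F_1)+\bigl[\Phi(K+F_2)-\Phi(K)\bigr].
\end{equation}
Since $\Phi''\geq1/K$ on $(0,K]$, the first term is at least
$(F_1-1)^2/(2K)$. Since $\Phi'(K)=\log K$, the second is at least
$F_2\log K$. It follows that
\begin{equation}\label{eq-parts}
 \Var(F_1)\leq2KD,\qquad \pi(F_2)\leq\frac D{\log K}<\frac12 .
\end{equation}
In particular $\pi(F_1)>1/2$, and \eqref{eq-Q} gives
$\gamma/2\leq QF_1\leq K$.

By convexity and the bound $QF_1\leq K$,
$$
 \Phi(F')\leq\Phi(QF_1)+\bigl[\Phi(K+F_2)-\Phi(K)\bigr].
$$
Jensen's inequality gives $\pi(\Phi(QF_1))\leq\pi(\Phi(F_1))$. Comparing
with \eqref{eq-split}, we obtain $D(X')\leq D$.

We next estimate $\eta_3(X')$. For nonnegative numbers, the triangle
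inequality in $\mathbb R^2$ gives
$$
 \bigl(\sqrt{a+b}-\sqrt{a'+b'}\bigr)^2
 \leq\bigl(\sqrt a-\sqrt{a'}\bigr)^2+\bigl(\sqrt b-\sqrt{b'}\bigr)^2 .
$$
Using $QF_1\geq\gamma/2$, Lemma~\ref{lem-Q} and \eqref{eq-parts}, we get
\begin{align*}
 \cE_3(\sqrt{F'})
 &\leq\cE_3\bigl(\sqrt{QF_1}\bigr)+\cE_3\bigl(\sqrt{F_2}\bigr)\\
 &\leq\frac{\cE_3(QF_1)}{2\gamma}+\pi(F_2)
 \leq\Bigl(n^{-1/16}+\frac{16}{\log n}\Bigr)D.
\end{align*}
Lemma~\ref{lem-three}, applied to $X'$, proves the first estimate in
\eqref{eq-smoothing}.

It remains to compare the densities $h=PF$ and $h'=PF'$ of $Xg$ and $X'g$.
We have $h'\geq\gamma/2$ and $h-h'=P(F_1-QF_1)$. By Lemma~\ref{lem-Q} and
\eqref{eq-parts},
\begin{equation}\label{eq-close}
 \|h-h'\|_2^2\leq O(n^{-1/4})KD=O(n^{-3/16})D.
\end{equation}
For $x\geq0$ and $y>0$,
\begin{equation}\label{eq-pointwise}
 \Phi(x)-\Phi(y)\leq(x-y)\log y+\frac{(x-y)^2}y,\qquad
 \min\{y,1\}(\log y)^2\leq2\Phi(y).
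\end{equation}
The first inequality follows from the identity
$\Phi(x)-\Phi(y)=(x-y)\log y+y\Phi(x/y)$ and the bound
$\Phi(t)\leq(t-1)^2$. In the second, the right side minus the left side
vanishes at $y=1$. Its derivative is $-(\log y)^2$ on $(0,1)$ and
$2(1-1/y)\log y$ on $(1,\infty)$, so it is nonnegative.

The second inequality in \eqref{eq-pointwise} gives
$$
 \|\log h'\|_2^2\leq\frac4\gamma D(X'g)\leq\frac4\gamma D(X')
 \leq4n^{1/8}D.
$$
The first one, the Cauchy--Schwarz inequality and \eqref{eq-close} now
yield
$$
 D(Xg)-D(X'g)\leq\|h-h'\|_2\,\|\log h'\|_2+\frac2\gamma\|h-h'\|_2^2
 \leq O(n^{-1/32})D. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm-main}]
We first show that there is an absolute constant $C_0$ such that, for
large $n$, every conjugacy class of length $\ell$ satisfies
\begin{equation}\label{eq-class}
 D(X)-D(Xg)\geq(1-C_0\eps_n)\frac\ell n\,D(X)
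\end{equation}
for all $X$ with values in $A_n$. This is trivial when $\ell=0$.

Suppose that $1\leq\ell<n/(\log n)^2$. An element of length $\ell$ moves
at most $2\ell<n$ points. Lemma~\ref{lem-short} therefore applies, and
gives \eqref{eq-class} with $16/\log n$ in place of $C_0\eps_n$.

Suppose that $\ell\geq n/(\log n)^2$, and take $X'$ from
Proposition~\ref{prop-smoothing}. Apply \eqref{eq-defect-M} to $X'$ with
$M=\lceil\log n\rceil$. Since $D(X')\leq D(X)$ and $\ell\leq n$,
\begin{align*}
 D(X'g)
 &\leq\Bigl(1-\frac\ell n\Bigr)D(X')
   +\frac\ell n\Bigl(2\eta_3(X')\log M+\frac2{M-1}D(X')\Bigr)\\
 &\leq\Bigl(1-\frac\ell n+O(\eps_n)\frac\ell n\Bigr)D(X).
\end{align*}
Passing from $X'g$ to $Xg$ costs at most $O(n^{-1/32})D(X)$. In this range
$n^{-1/32}=O(\eps_n\ell/n)$, so \eqref{eq-class} follows.

Left multiplication by a fixed transposition extends \eqref{eq-class} to
odd $X$. Conditioning on $\sgn X$ then extends it to arbitrary $X$,
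because $\sgn g$ is constant on a class.

Now let $g$ have a general conjugation-invariant law $\nu$, and let
$\cC(g)$ be its class. The pair $(\sgn X,\cC(g))$ determines $\sgn(Xg)$,
and hence
$$
 H\bigl(Xg\mid\sgn(Xg)\bigr)\geq H\bigl(Xg\mid\sgn X,\cC(g)\bigr).
$$
Averaging \eqref{eq-class} over the classes gives
$\delta(\nu)\geq(1-C_0\eps_n)\ell(\nu)/n$.

We turn to $\rho(\nu)$. Let $X$ have a positive density $F$ on $G$. If
$p(\nu)=0$, then $\Ent(F)=D(X)$. In this case \eqref{eq-production} gives
$\cE_\nu(F,\log F)\geq D(X)-D(Xg)$, and so $\rho(\nu)\geq\delta(\nu)$.

If $p(\nu)>0$, put $z=\E\sgn X\in(-1,1)$. Then
$$
 \Ent(F)=D(X)+d(z),\qquad
 d(z)=\log2-H(\sgn X)=\sum_{j=1}^\infty\frac{z^{2j}}{2j(2j-1)}.
$$
We apply \eqref{eq-production} on $S_n$ to each class separately. A step
from a single class preserves the entropy of the sign, so
$H(Xg)-H(X)=D(X)-D(Xg)$, and \eqref{eq-class} applies. If the class is
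odd, data processing under the sign map bounds the last term of
\eqref{eq-production} from below by
$$
 z\log\frac{1+z}{1-z}=\sum_{j=1}^\infty\frac{2z^{2j}}{2j-1}\geq4d(z).
$$
Since $\cE_\nu$ is linear in $\nu$, we conclude that
$$
 \cE_\nu(F,\log F)\geq(1-C_0\eps_n)\frac{\ell(\nu)}n\,D(X)+4p(\nu)\,d(z).
$$
The right side is at least
$(1-C_0\eps_n)\min\{\ell(\nu)/n,4p(\nu)\}\Ent(F)$.

Together with the upper bounds of Section~\ref{sec-ewens}, this proves
the formulas in the theorem. For a single class, either $p(\nu)=0$, or
$4p(\nu)=4>\ell/n$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gap}]
Let $\fix(\sigma)$ be the number of fixed points of $\sigma$. The function
$\fix-1$ is an irreducible character of degree $n-1$, and is nonconstant
on $G$. It is therefore an eigenfunction of $P_\nu$ with eigenvalue
$(\E\fix(g)-1)/(n-1)$. Since $n-\fix(g)\leq2|g|$, we have
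$\lambda(\nu)\leq2\ell(\nu)/(n-1)$. If $p(\nu)>0$, we also have
$\lambda(\nu)\leq2p(\nu)$. The lower bound now follows from
Theorem~\ref{thm-main}, and the upper bound was recalled in the
introduction. Finally, $\rho(\nu_2)/\lambda(\nu_2)\to1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-profile}]
Let $(\sigma_t)$ be the walk started at the identity which, at rate one,
transposes two points chosen uniformly with replacement. Berestycki and
Durrett \cite[Theorem~3]{BD2006} proved that
$|\sigma_{\beta n/2}|/n\to\psi(\beta)$ in probability. The number of
nontrivial jumps up to time $\beta n/2$ is Poisson with mean
$\beta(n-1)/2$. Its expected distance from $\lfloor\beta n/2\rfloor$ is
$o(n)$, and each transposition changes the length by one. Since
$|\sigma|/n\leq1$, it follows that
$\ell(\nu_{n,\beta})/n\to\psi(\beta)$. The measure $\nu_{n,\beta}$ is
conjugation-invariant, so Theorem~\ref{thm-main} gives
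\eqref{eq-profile}.
\end{proof}

\end{document}
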